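\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Herm}{{\rm Herm}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\G}{{\rm G}}

\begin{document}

\title[Ginzburg-Weinstein linearization in infinite rank]{Stokes phenomenon, Gelfand-Zeitlin systems and Ginzburg-Weinstein linearization in infinite rank}
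\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Xu showed that a product of $n$ connection matrices defines a Poisson diffeomorphism ${\rm u}(n)^*\to U(n)^*$ compatible with the Gelfand-Zeitlin systems. We determine all unitarily invariant norms in which this theorem holds uniformly in $n$, and for $n=\infty$. On every separable norm ideal contained in the Macaev ideal, and along every maximal chain of subspaces, discrete or continuous, the product converges and gives a global analytic Poisson diffeomorphism compatible with the Gelfand-Zeitlin systems. On every other separable norm ideal, no germ of $C^2$ diffeomorphism is Poisson, and none intertwines the Gelfand-Zeitlin maps. For matrices bounded only in operator norm, Xu's map is H\"older in the normalized Hilbert-Schmidt norm uniformly in $n$, but not uniformly Lipschitz. The proofs rest on a Lax equation for the product of connection matrices, in which the rank does not appear.
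\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $K$ be a compact Lie group with the Poisson structure of \cite{LW}. Ginzburg and Weinstein \cite{GW} discovered that the dual group $K^*$ can be globally linearized: as a Poisson manifold it is $\mathfrak k^*$. For the unitary group, both spaces have a Gelfand-Zeitlin (GZ) integrable system \cite{GS,FR}, and Alekseev-Meinrenken \cite{AM} found a linearization taking one system to the other. Boalch \cite{Bo} had obtained linearizations from the Stokes data of differential equations with a double pole. Xu \cite{X1} joined these two constructions, as follows.

Write $A^{(k)}$ for the upper left $k\times k$ corner of a matrix $A$, and $E_k$ for the $k$th diagonal matrix unit. For a Hermitian matrix $A\in\Herm(k)$, let $F$ be the solution of
\begin{equation}\label{ode}
\frac{dF}{dz}=\Big(iE_k-\frac1{2\pi i}\frac Az\Big)F,\qquad z>0,
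\end{equation}
such that $Fz^{A/2\pi i}\to1$ as $z\to0$. The connection matrix is
\[
C_k(A)=\lim_{z\to+\infty}z^{(A^{(k-1)}\oplus A_{kk})/2\pi i}\,e^{-izE_k}F(z)\in U(k).
\]
This is the connection map of \cite{X1} in the coordinate $1/z$, normalized as in \cite{X2,X3}. It is smooth and $U(k-1)$-equivariant. For $A\in\Herm(n)$ put
\[
C(A)=C_1(A^{(1)})\cdots C_n(A^{(n)}),\qquad \Gamma(A)=C(A)e^AC(A)^{-1}.
\]
Thus $\Gamma$ takes values in the set $\Herm^+(n)$ of positive definite matrices.

\begin{thm}[{\cite[Theorem 1.1]{X1}, see also \cite{X2}}]\label{Xu}
The map $\Gamma$ from $\Herm(n)\cong{\rm u}(n)^*$ to $\Herm^+(n)\cong U(n)^*$ is a Poisson diffeomorphism. It intertwines the GZ maps and the GZ torus actions.
\end{thm}

Xu later identified $\Gamma$ with a regularized limit of Boalch's maps, computed it in GZ coordinates \cite{X2}, and showed that it differs from the Alekseev-Meinrenken map by a rotation of the GZ tori \cite{X3}. The tropical limit of the latter map is studied in \cite{ALL}, and Stokes matrices at a pole of order three in \cite{X4}. These results concern a fixed finite rank. Both Poisson spaces also make sense for operators on a Hilbert space: see \cite{OR,BR} for Banach Lie-Poisson spaces and \cite{Tu,TG} for Banach Poisson Lie groups. We know of no Ginzburg-Weinstein theorem for them in the literature.

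In this paper we extend Theorem \ref{Xu} to infinite rank and to continuous GZ chains, and we find the exact range of the extension.

\subsection*{Connection maps in infinite rank}
Let $\HH$ be a separable Hilbert space. The role of the flag $\mathbb C^1\subset\dots\subset\mathbb C^n$ is played by a \emph{maximal nest} $\N$, that is, a maximal totally ordered set of orthogonal projections. Examples are the standard flags of $\ell^2(\mathbb N)$ and $\ell^2(\mathbb Z)$, and the chain $L^2(0,t)\subset L^2(0,1)$.

Let $\Phi$ be a symmetric norm on finitely supported sequences, with $\Phi(1,0,\dots)=1$. Let $\E$ be the completion of the finite rank operators in the norm $\|X\|_\E=\Phi(s_1,s_2,\dots)$, where $s_1\ge s_2\ge\cdots$ are the singular values of $X$. These are the separable norm ideals. They include the Schatten classes $\Sch_p$, the compact operators, and the \emph{Macaev ideal} $\Sch_\omega$, whose norm is $\|X\|_\omega=\sum_js_j/j$. We say that $\E$ satisfies the \emph{Macaev condition} if there is a constant $c$ with
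\begin{equation}\label{M}\tag{M}
\sum_js_j/j\le c\,\Phi(s)\qquad\text{for all finitely supported }s_1\ge s_2\ge\dots\ge0 .
\end{equation}
For $\dim\HH=\infty$ this means $\E\subset\Sch_\omega$. It holds for $\Sch_p$, $1\le p<\infty$.

Let $\Herm(\E)$ be the self-adjoint part of $\E$, and let $\Herm^+(\E)$ be the set of positive invertible operators in $1+\E$. For every $\E$ and $\N$, the Poisson structures and GZ systems of ${\rm u}(n)^*$ and $U(n)^*$ extend to these Banach manifolds (Section \ref{sec:GZ}). The nest can be approximated by finite dimensional subspaces $V_n=Q_n\HH$ with complete flags (Definition \ref{approx}).

\begin{thm}\label{main}
Let $\N$ be a maximal nest, and assume \eqref{M}. For every $A\in\Herm(\E)$, the products of connection matrices $C(Q_nAQ_n)$ converge in operator norm to a unitary operator $C(A)$, which does not depend on the approximation. The map
\[
\Gamma=\Ad_C\circ\exp:\Herm(\E)\to\Herm^+(\E)
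\]
is a real analytic Poisson diffeomorphism compatible with the Gelfand-Zeitlin systems. On the ball $\|A\|_\E\le R$, the derivatives of order $j$ of $\log\circ\,\Gamma$ and of its inverse are bounded in terms of $j$, $R$ and $c$ only.
\end{thm}

For $\HH=\mathbb C^n$ this is Theorem \ref{Xu} with bounds independent of $n$. For $\ell^2(\mathbb N)$ it says that the infinite product $C_1C_2C_3\cdots$ converges. For a continuous nest, $C$ is a multiplicative integral of connection matrices.

\subsection*{The Macaev condition is necessary}
The hypothesis cannot be weakened. This remains so if one allows any other map, asks only for a germ, and gives up either the Poisson property or the GZ systems.

\begin{thm}\label{sharp}
Let $\dim\HH=\infty$, let $\N$ be a maximal nest, and let $\E$ be a separable norm ideal. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E\subset\Sch_\omega$.
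\item[(b)] There is a real analytic Poisson diffeomorphism $\Herm(\E)\to\Herm^+(\E)$ compatible with the GZ systems.
\item[(c)] Some germ of $C^2$ diffeomorphism $(\Herm(\E),0)\to(\Herm^+(\E),1)$ is Poisson.
\item[(d)] Some such germ intertwines the GZ maps.
\item[(e)] For some $r>0$, the maps $\Gamma:\Herm(n)\to\Herm^+(n)$, $n\ge1$, have a common modulus of continuity for $\|\cdot\|_\E$ on the balls $\|A\|_\E\le r$.
\end{enumerate}
\end{thm}

In particular, the Ginzburg-Weinstein theorem holds for trace class and for Hilbert-Schmidt operators, and it is false for compact operators.

\subsection*{Bounded matrices}
By Theorem \ref{sharp}(e), the maps $\Gamma$ have no common modulus of continuity in operator norm. They do have one in the norm $|X|_2=(\frac1n\tr X^*X)^{1/2}$ used for large random matrices.

\begin{thm}\label{holder}
For every $R>0$ there are $K$ and $\sigma\in(0,1)$ such that
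\[
K^{-1}|A-\hat A|_2^{1/\sigma}\le|\Gamma(A)-\Gamma(\hat A)|_2\le K|A-\hat A|_2^{\sigma}
\]
for all $n$ and all $A,\hat A\in\Herm(n)$ of operator norm at most $R$. The upper bound with $\sigma=1$ is false for every $R>0$ and every $K$.
\end{thm}

\subsection*{Relation to Lax equations and triangular factorization}
The main step is Theorem \ref{lax}. It expresses the derivative of the whole product $C(tA)$ through the Cholesky factors of the pencil $1+u(\Gamma(tA)-1)$, $0\le u\le1$. The eigenvalues of the corners drop out of this formula, and the flag enters only through the triangular and diagonal truncations.

Obtaining a linearization from a flow in a scaling parameter is an idea of \cite{GW,Al,AM}, and \cite{X3} proposes to make such a flow explicit. The evaluation of $C_k$ by hypergeometric functions is due to Xu \cite{X2,X3}; we repeat it in the form we need. The role of $\Sch_\omega$ in triangular factorization goes back to Macaev and Gohberg-Krein \cite{GK2}. The H\"older bound follows Yudovich's method for the Euler equation \cite{Yu}. The Poisson property in infinite rank is deduced from Theorem \ref{Xu} by a passage to the limit.

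\subsection*{Other related problems}
We do not know whether $C^2$ can be replaced by $C^1$ in Theorem \ref{sharp}. We have not determined the best exponent in Theorem \ref{holder}.

\section{Gelfand-Zeitlin systems along a nest}\label{sec:GZ}

\subsection{Norm ideals and triangular truncation}
Let $\B$ be the algebra of bounded operators on $\HH$, with norm $\|\cdot\|$. We use the following facts from \cite[Chapter III]{GK1}.
\begin{itemize}
\item $\|X\|\le\|X\|_\E\le\|X\|_1$ and $\|aXb\|_\E\le\|a\|\|X\|_\E\|b\|$.
\item The trace identifies the dual of $\E$ with a normed ideal $\E'\subset\B$, and $\|\xi X\|_1,\|X\xi\|_1\le\|\xi\|_{\E'}\|X\|_\E$.
\item If $a_n\to a$ and $a_n^*\to a^*$ strongly, then $a_nX\to aX$ and $Xa_n\to Xa$ in $\E$ for all $X\in\E$.
\end{itemize}

For a matrix $X$ let $\delta X$ be its diagonal part, and put
\[
(HX)_{jl}={\rm sgn}(l-j)X_{jl},\qquad TX=\tfrac12(X+HX).
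\]
Macaev's theorems (see \cite[Chapter III]{GK2} or \cite[Chapter 4]{Da}) give an absolute constant $c_0$ such that, for matrices of any size,
\begin{equation}\label{mac}
\|HX\|\le c_0\|X\|_\omega,\qquad\|HX\|_p\le c_0\,p\,\|X\|_p\quad(2\le p<\infty).
\end{equation}

A maximal nest is strongly closed. Its \emph{atoms}, the differences of consecutive elements, have rank one \cite{Da}.

\begin{defi}\label{approx}
An \emph{approximation} of $\N$ consists of increasing finite sets $\{0,1\}\subset\F_n\subset\N$ and finite dimensional subspaces $V_n$ with ordered orthonormal bases, such that
\begin{enumerate}
\item[(i)] $\bigcup\F_n$ is strongly dense in $\N$ and contains both ends of every atom;
\item[(ii)] the projections $Q_n$ onto $V_n$ tend strongly to $1$;
\item[(iii)] each $P\in\F_n$ commutes with $Q_n$, and $PV_n$ is spanned by an initial segment of the basis.
\end{enumerate}
\end{defi}

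Any sequence $\F_n$ satisfying (i) can be used. Indeed, take a dense sequence $x_j$ in $\HH$, and let $V_n$ be spanned by the vectors $Px_j$ with $P\in\F_n$ and $j\le n$. Operators on $V_n$ are extended to $\HH$ by $1$ if they are group elements, and by $0$ otherwise. We use the same convention for corners of matrices. Let $H_nX$ and $\delta_nX$ be the results of applying $H$ and $\delta$ to the matrix $Q_nXQ_n$.

\begin{lem}\label{Hn}
For $X\in\Sch_\omega$, the limits $HX=\lim H_nX$ and $\delta X=\lim\delta_nX$ exist in operator norm and depend only on $\N$. For $X\in\Sch_2$ they exist in $\Sch_2$.
\end{lem}

\begin{proof}
Let $\mathcal U\subset\Sch_2$ be the closed span of the spaces $P\Sch_2(1-P)$, $P\in\N$. By (i) it suffices to take $P\in\bigcup\F_n$. We have an orthogonal sum $\Sch_2=\mathcal U\oplus\mathcal U^*\oplus\mathcal D$, where $\mathcal D$ is the commutant of $\N$ in $\Sch_2$. The nonzero eigenvalues of a self-adjoint element of $\mathcal D$ have finite dimensional eigenspaces, on which $\N$ can jump only at atoms. So $\mathcal D$ is the closed span of the atoms. Let $H$ be $1,-1,0$ on the three summands, and let $\delta$ be the projection onto $\mathcal D$.

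If $X=PX(1-P)$ with $P\in\F_n$, then $H_nX=Q_nXQ_n$ and $\delta_nX=0$. An atom is the projection onto a basis vector of $V_n$ once $n$ is large. Hence $H_n\to H$ and $\delta_n\to\delta$ on a total subset of $\Sch_2$. These maps are contractions of $\Sch_2$, so they converge on all of it. The statement for $\Sch_\omega$ follows by density, from \eqref{mac} and $\|\delta_nX\|\le\|X\|$.
\end{proof}

\subsection{Gelfand-Zeitlin maps and flows}
For $P\in\N$ let $X^P$ denote the compression of $X$ to $P\HH$. For $A\in\Herm(\E)$ and $M\in\Herm^+(\E)$, let $\tau_P(A)$ and $\mu_P(M)$ be the lists of nonzero eigenvalues, with multiplicities, of $A^P$ and of $\log(M^P)$. These are the \emph{GZ maps}. The \emph{GZ flows} are given, for continuous $f:\R\to\R$, by
\[
A\mapsto\Ad_{\exp(if(A^P))\oplus1}A,\qquad M\mapsto\Ad_{\exp(if(\log M^P))\oplus1}M .
\]
A map is \emph{compatible with the GZ systems} if it intertwines the maps and the flows for all $P$ and $f$.

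Call a matrix \emph{generic} if the eigenvalues of its consecutive corners interlace strictly. On generic matrices the GZ flows are the usual torus actions. By continuity, the map of Theorem \ref{Xu} is compatible with the GZ systems in the above sense.

For a $k\times k$ matrix $X$ we abbreviate $X^{(k-1)}$ to $X'$.

\begin{lem}\label{rigid}
Let $N,W$ be real symmetric $k\times k$ matrices, such that $N$ and $N'$ have no common eigenvalue. If $W'=0$ and $v^TWv=0$ for every real eigenvector $v$ of $N$, then $W=0$.
\end{lem}

\begin{proof}
Write $W=xe_k^T+e_kx^T$. Then $v^TWv=2v_k\,x^Tv$, and $v_k\ne0$. So $x$ is orthogonal to a basis.
\end{proof}

\subsection{Relation to Poisson Lie groups}
For self-adjoint $\xi\in\E'$ define
\begin{equation}\label{poisson}
\pi^0_A(\xi)=i[\xi,A],\qquad\pi_M(\xi)=\tfrac i2\big[\xi M+M\xi+H[M,\xi],\,M\big].
\end{equation}
Since $[M,\xi]\in\Sch_1$, both belong to $\Herm(\E)$, whether or not \eqref{M} holds. The bracket of two functions is $\{f,g\}=\tr(dg\,\pi(df))$, and likewise for $\pi^0$. A map $\Theta$ is \emph{Poisson} if $d\Theta_A\circ\pi^0_A\circ d\Theta_A^*=\pi_{\Theta(A)}$.

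For $\HH=\mathbb C^n$ these are the structures in Theorem \ref{Xu}. To see this, identify an upper triangular $B\in U(n)^*$ with $M=B^*B$. The left trivialized differential of $\tr(\xi M)$ is $X\mapsto2\,{\rm Im}\tr(i\xi MX)$. Up to a constant factor, its Hamiltonian field is therefore the dressing field $[\chi,M]$ of \cite{LW}, where $\chi$ is the ${\rm u}(n)$-component of $i\xi M$ along ${\rm Lie}\,U(n)^*$. This component is $\frac i2(\xi M+M\xi+H[M,\xi])$. As $d\Gamma_0$ is the identity, the factor is fixed by the requirement that $\pi^0$ be the linear part of $\pi$ at $1$.

\begin{lem}\label{pin}
Let $A_n\in\Herm(V_n)$ and $M_n\in\Herm^+(V_n)$ tend to $A$ and $M$ in the norm of $\E$, and put $\xi_n=Q_n\xi Q_n$. Let $\pi^{V_n}$ be the structure $\pi$ of $V_n$. Then $\pi^0_{A_n}(\xi_n)\to\pi^0_A(\xi)$ and $\pi^{V_n}_{M_n}(\xi_n)\to\pi_M(\xi)$ in $\E$.
\end{lem}

\begin{proof}
The $\xi_n$ are bounded in $\E'$ and tend strongly to $\xi$. Approximating $M-1$ by operators of finite rank gives $[M_n,\xi_n]\to[M,\xi]$ in $\Sch_1$. By Lemma \ref{Hn}, the self-adjoint operators $\xi_nM_n+M_n\xi_n+H_n[M_n,\xi_n]$ converge strongly to $\xi M+M\xi+H[M,\xi]$. So their commutators with $M_n-1$ converge in $\E$. The same last step applies to $[\xi_n,A_n]$.
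\end{proof}

In the same way, skew-symmetry and the Jacobi identity pass from $V_n$ to $\E$.

\section{A Lax equation via Stokes phenomenon}\label{sec:lax}

In this section the rank is finite. Put $\kappa=1/2\pi i$. We write $\G$ for Euler's gamma function and $\psi=\G'/\G$. For real $x$ and $y$ let
\begin{gather*}
\alpha(x)={\rm Im}\log\G(1+\kappa x),\qquad
\beta(x)=x\alpha'(x)=-\frac x{4\pi}\big(\psi(1+\kappa x)+\psi(1-\kappa x)\big),\\
\gamma(y)=-\frac1{4\pi}\big(2+\psi(\tfrac12+\kappa y)+\psi(\tfrac12-\kappa y)\big).
\end{gather*}
These functions are real. The function $\beta$ is odd and extends holomorphically to $|{\rm Im}\,x|<2\pi$, and $\gamma$ is even.

\subsection{Connection matrices}
Let $\nu_k$ be the counting measure of the eigenvalues of $A^{(k)}$ minus that of $A^{(k-1)}$. Its total mass is $1$.

\begin{lem}[cf.\ \cite{X2,X3}]\label{phase}
Let $A\in\Herm(k)$ be real, with $A'$ diagonal, and let the eigenvalues of $A$ and $A'$ interlace strictly. Put $\vartheta(x)=\int\alpha(\lambda-x)\,d\nu_k(\lambda)$. Then
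\[
C_k(A)=(e^{-i\vartheta(A')}\oplus1)\,O\,e^{i\vartheta(A)},
\]
where $O$ is real orthogonal and $(Oe^AO^{-1})'=e^{A'}$.
\end{lem}

\begin{proof}
Let $\lambda_l$ and $\lambda_j'=A_{jj}$ be the eigenvalues of $A$ and $A'$. Fix a real eigenvector $v$ of $A$, with eigenvalue $\lambda$. Put $a_j=\kappa(\lambda_j'-\lambda)$, and put $c_l=\kappa(\lambda_l-\lambda)$ for the $\lambda_l\ne\lambda$. We have $Fv=z^{-\kappa\lambda}\sum_{m\ge0}f_mz^m$, with $f_0=v$ and $(m-\kappa\lambda+\kappa A)f_m=iE_kf_{m-1}$. Cramer's rule and the rows $j<k$ give
\[
(f_m)_k=\frac{i\prod_j(m+a_j)}{m\prod_l(m+c_l)}(f_{m-1})_k,\qquad(m+a_j)(f_m)_j=-\kappa A_{jk}(f_m)_k .
\]
Thus $(Fv)_k=z^{-\kappa\lambda}\,{}_{k-1}F_{k-1}(1+a;1+c;iz)\,v_k$. The formula for $(Fv)_j$ is the same, with $a_j$ in place of $1+a_j$ and $v_j$ in place of $v_k$.

For upper parameters $p_j$ that are distinct modulo $\mathbb Z$, and $z\to+\infty$, one has \cite[16.11.7]{DLMF}
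\begin{multline*}
\frac{\prod\G(p_j)}{\prod\G(q_l)}\,{}_{k-1}F_{k-1}(p;q;iz)=e^{iz}(iz)^{\sum p_j-\sum q_l}(1+o(1))\\
+\sum_j\frac{\G(p_j)\prod_{r\ne j}\G(p_r-p_j)}{\prod_l\G(q_l-p_j)}(-iz)^{-p_j}(1+o(1)),
\end{multline*}
where $\arg(\pm iz)=\pm\pi/2$. For $(Fv)_k$ only the first term survives in the limit, and for $(Fv)_j$ only the $j$th term of the sum. Put
\[
S(x)=\prod_{l=1}^k\G(1+\kappa(\lambda_l-x))\Big/\prod_{j=1}^{k-1}\G(1+\kappa(\lambda_j'-x)).
\]
Using $\G(1+a)\G(1-a)=\pi a/\sin\pi a$, we obtain
\[
(C_kv)_k=e^{(\lambda-A_{kk})/4}S(\lambda)v_k,\qquad
(C_kv)_j=e^{(\lambda+3\lambda_j')/4}\,\frac{\lambda-\lambda_j'}{e^\lambda-e^{\lambda_j'}}\,\frac{S(\lambda)}{S(\lambda_j')}\,v_j .
\]
Since $\arg S=\vartheta$, the unitary matrix $O$ is real. Next, $(\lambda-\lambda_j')v_j=A_{jk}v_k$. Hence $(e^\lambda-e^{\lambda_j'})(C_kv)_j$ equals $(C_kv)_k$ times a number independent of $v$. This says that $(C_ke^AC_k^{-1})'=e^{A'}$, and the same follows for $O$.
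\end{proof}

\subsection{The Lax equation}
For $M\in\Herm^+(n)$ and $0\le u\le1$, put $Y=M-1$ and $M_u=1+uY$. Let $b_u$ be the upper triangular matrix with positive diagonal such that $b_ub_u^*=M_u^{-1}$, and let $Z_u=b_u^*Yb_u$. Differentiating $b_u^*M_ub_u=1$, and using that $b_u^{-1}db_u$ is upper triangular with real diagonal, we get
\begin{equation}\label{chol}
db_u=-b_uT(b_u^*\,dM_u\,b_u),\qquad\text{in particular}\qquad\partial_ub_u=-b_uT(Z_u).
\end{equation}
Put $y(u)=\log\frac{1-u}u$, and define
\begin{align}
\rho_u&=\frac1{2\pi}\,{\rm p.v.}\!\int_0^1\frac{\delta Z_{u'}}{y(u')-y(u)}\,du',\label{rho}\\
\Lambda(M)&=-\frac12\int_0^1(1-u)\,b_uH(Z_u)b_u^*\,du,\label{Lambda}\\
\Sigma(M)&=-\beta(\log M)+\int_0^1\gamma(y(u))\,\delta Z_u\,du+\int_0^1(\rho_u-b_u\rho_ub_u^*)\frac{du}u .\label{Sigma}
\end{align}
As a function of $y\in\R$, $\rho$ is a constant multiple of the Hilbert transform of $u(1-u)\delta Z_u$. Splitting that integral at $|y'-y|=1$ gives
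\begin{equation}\label{rhobound}
\sup_u\|\rho_u\|\le\sup_u\|\delta Z_u\|+\sup_u\|\partial_u\delta Z_u\| .
\end{equation}
Since $b_0=1$, all the integrals converge. The matrix $\Omega(M)=\Lambda(M)+i\Sigma(M)$ is skew-Hermitian, and $\Omega(1)=0$. We put
\[
\Omega_t(A)=t^{-1}\Omega(e^{tA}),
\]
extended to $t=0$ by continuity.

\begin{thm}\label{lax}
For $A\in\Herm(n)$, the matrices $U_t=C(tA)$ and $A_t=U_tAU_t^{-1}$ satisfy
\begin{equation}\label{laxeq}
\dot U_t=\Omega_t(A_t)U_t,\qquad\dot A_t=[\Omega_t(A_t),A_t],\qquad U_0=1,\quad A_0=A .
\end{equation}
Thus $\log\Gamma(A)=A_1$ is the time one map of a Lax equation.
\end{thm}

\begin{proof}
By scaling and continuity, it suffices to prove $\dot U_1U_1^{-1}=\Omega(\Gamma(A))$ for generic $A$. We use the functions
\[
w_u(m)=\frac{m-1}{1+u(m-1)},\qquad\int_0^1w_u(m)\,du=\log m .
\]
From the definitions,
\begin{equation}\label{bZ}
b_uZ_u=w_u(M)b_u,\qquad b_uE_kb_u^*=(M_u^{(k)})^{-1}\oplus0-(M_u^{(k-1)})^{-1}\oplus0 .
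\end{equation}
Moreover, the corners $b_u^{(k)}$ and $Z_u^{(k)}$ are the matrices $b_u$ and $Z_u$ attached to $M^{(k)}$.

\emph{Step 1: the term $\Lambda$.} Let $X_u$ be the sum of $b_uT(Z_u)b_u^{-1}$ and its adjoint. The three factors are upper triangular, so forming $X_u$ commutes with taking corners. Since $b_u^{-1}=b_u^*M_u$, we have $X_u=w_u(M)+\frac u2[b_uH(Z_u)b_u^*,M]$. Together with $u\,m\,w_u(m)=m-1-(1-u)w_u(m)$, this gives
\[
M\log M+[\Lambda(M),M]=\int_0^1\big(Y-(1-u)X_u\big)\frac{du}u .
\]
So forming the left side also commutes with taking corners. For $N\in\Herm^+(k)$ put $\Lambda_k(N)=\Lambda(N)-\Lambda(N')\oplus0$. It follows that
\begin{equation}\label{corner}
\big(N\log N+[\Lambda_k(N),N]\big)'=N'\log N' .
\end{equation}
For a $k\times k$ matrix $Z$ we have $HZ-H(Z')\oplus0=[Z,E_k]$. Hence, by \eqref{bZ},
\[
\Lambda_k(N)=-\frac12\int_0^1(1-u)\big[w_u(N),\,N_u^{-1}-(N_u')^{-1}\oplus0\big]\,du .
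\]
Thus $\Lambda_k$ is $U(k-1)$-equivariant, and it is real on real matrices.

\emph{Step 2: one connection matrix.} Put $g_k(x)=\int\beta(\lambda-x)\,d\nu_k(\lambda)$. Let $A\in\Herm(k)$ be generic and $N=C_k(A)e^AC_k(A)^{-1}$. We claim that
\begin{equation}\label{step}
\frac d{dt}\Big|_{t=1}C_k(tA)\cdot C_k(A)^{-1}=\Lambda_k(N)+ig_k(\log N)-ig_k(\log N')\oplus0 .
\end{equation}
By equivariance we may take $A$ as in Lemma \ref{phase}. Let $O_t$ be the orthogonal matrix given by that lemma for $tA$, and put $X=\dot O_1O_1^{-1}$ and $\hat N=O_1e^AO_1^{-1}$. Differentiating $(O_te^{tA}O_t^{-1})'=e^{tA'}$ gives
\[
\big(\hat N\log\hat N+[X,\hat N]\big)'=\hat N'\log\hat N' .
\]
By \eqref{corner}, the real symmetric matrix $[X-\Lambda_k(\hat N),\hat N]$ has zero corner. By Lemma \ref{rigid} it is zero. A real skew matrix commuting with a real symmetric matrix of simple spectrum vanishes, so $X=\Lambda_k(\hat N)$. Finally, $\frac d{dt}|_{t=1}\alpha(tx)=\beta(x)$, so the two phase factors in Lemma \ref{phase} contribute the last two terms of \eqref{step}. The left phase factor conjugates $\Lambda_k(\hat N)$ to $\Lambda_k(N)$. This proves the claim.

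Now let $A\in\Herm(n)$ be generic and $M=\Gamma(A)$. By Lemma \ref{phase} and equivariance, $M^{(k)}=\Gamma(A^{(k)})$. This is the conjugate of the matrix $N$ in \eqref{step} by $C_1\cdots C_{k-1}\in U(k-1)$. The Leibniz rule therefore gives
\begin{equation}\label{sum}
\dot U_1U_1^{-1}=\Lambda(M)+i\sum_{k=1}^n\big(g_k(\log M^{(k)})\oplus0-g_k(\log M^{(k-1)})\oplus0\big).
\end{equation}

\emph{Step 3: the sum in \eqref{sum} is $\Sigma(M)$.} Let $f$ be holomorphic near the strip $|{\rm Im}\,z|\le\pi$ and of polynomial growth. Put $\J f(y)=\kappa\,(f(y+i\pi)-f(y-i\pi))$. Integrating $f(z)\big(\frac{e^z}{e^z-e^x}-\frac{e^z}{e^z-1}\big)$ over the boundary of the strip, we obtain
\begin{equation}\label{cauchy}
f(x)=f(0)+\int_0^1\J f(y(u))\,w_u(e^x)\,du,\qquad x\in\R .
\end{equation}
The identity $\psi(1+z)=\psi(z)+1/z$ gives
\[
\J\beta=\gamma,\qquad\J\gamma(y)=-\frac1{2\pi y}.
\]
In the closed strip, $\gamma$ has only the simple poles $\pm i\pi$, with opposite residues. The kernel is $2\pi i$-periodic, so the two half residues cancel. Hence \eqref{cauchy} also holds for the real translates of $\gamma$, with a principal value integral.

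By \eqref{bZ}, $\tr Z_u^{(k)}=\tr w_u(M^{(k)})$, and so $(Z_u)_{kk}=\int w_u(e^\lambda)\,d\nu_k(\lambda)$. Put $h_k=g_k+\beta$. Applying \eqref{cauchy} to $\beta$ and to $\gamma(\cdot-y)$, with $y=y(u)$, we find
\begin{align*}
h_k(0)&=\int\beta\,d\nu_k=\int_0^1\gamma(y(u))(Z_u)_{kk}\,du,\\
\J h_k(y)&=-\int\big(\gamma(\lambda-y)-\gamma(-y)\big)\,d\nu_k(\lambda)=(\rho_u)_{kk}.
\end{align*}
A third application of \eqref{cauchy} gives
\[
g_k(\log m)=-\beta(\log m)+h_k(0)+\int_0^1(\rho_u)_{kk}\,w_u(m)\,du .
\]
Insert this in \eqref{sum}. The first terms telescope to $-\beta(\log M)$. The second give $\sum_kh_k(0)E_k$. The third give the last integral in \eqref{Sigma}, because by \eqref{bZ}
\[
w_u(M^{(k)})\oplus0-w_u(M^{(k-1)})\oplus0=(E_k-b_uE_kb_u^*)/u .\qedhere
\]
\end{proof}

By \eqref{cauchy}, $\int_0^1\gamma(y(u))\,du=\beta'(0)$. Hence $\Omega_0(A)=-\frac14HA+i\beta'(0)(\delta A-A)$, and the Taylor series of $\Gamma$ begins with $1+A+q(A)$, where
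\begin{equation}\label{q}
q(A)=\tfrac12A^2+\tfrac14[A,HA]+i\beta'(0)[\delta A,A].
\end{equation}

\section{Linearization in infinite rank}

In this section we assume \eqref{M}. Call a pair of linear maps $H,\delta:\E\to\B$ \emph{admissible} if
\[
\|HX\|\le c_0c\|X\|_\E,\quad\|\delta X\|\le\|X\|,\quad(HX)^*=-H(X^*),\quad(\delta X)^*=\delta(X^*).
\]
The pairs $(H_n,\delta_n)$ and $(H,\delta)$ of Lemma \ref{Hn} are admissible. We shall solve \eqref{laxeq} for an arbitrary admissible pair, with $T=\frac12(1+H)$.

\begin{lem}\label{odelem}
Let $D$ be a convex subset of a complex Banach space. Let $f(t,x)$ be continuous, holomorphic in $x$ and bounded by $K$, for $0\le t\le1$ and ${\rm dist}(x,D)<r$. There is $r'=r'(r,K)>0$ with the following property. If a solution $x(t)$, $0\le t\le1$, of $\dot x=f(t,x)$ lies in $D$, then all solutions starting within $r'$ of $x(0)$ exist on $[0,1]$, stay within $r/2$ of $D$, and are holomorphic in the initial value.

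If $f_n\to f$ pointwise, with the same $D,r,K$, then solutions that have a common initial value and stay within $r/2$ of $D$ converge uniformly in $t$.
\end{lem}

\begin{proof}
By the Cauchy estimates, $f$ is $2K/r$-Lipschitz in $x$ within $r/2$ of $D$. The first statement follows from Picard iteration and Gronwall's inequality. For the second, Gronwall's inequality bounds the distance between the solutions by $e^{2K/r}\int_0^1\|(f_n-f)(t,x(t))\|\,dt$, where $x$ is the solution for $f$. This tends to $0$ by dominated convergence.
\end{proof}

\begin{pro}\label{tame}
For every admissible pair and every $A\in\Herm(\E)$, the second equation of \eqref{chol}, with $Y=e^A-1$ and $b_0=1$, has a solution in $\B$ on $[0,1]$. Formulas \eqref{rho}--\eqref{Sigma} then define skew-adjoint operators $\Omega_t(A)\in\B$.

For every $R$ there are $r,K>0$, depending only on $R$ and $c$, such that $\Omega_t$, $0\le t\le1$, extends holomorphically to the $r$-neighbourhood in $\E$ of the ball $D_R=\{A=A^*:\|A\|_\E\le R\}$. The extension is bounded by $K$ and continuous in $(t,A)$. If a sequence of admissible pairs converges pointwise, so do these extensions.
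\end{pro}

\begin{proof}
On $\E\times\B\times\B$ consider the polynomial system
\[
\partial_uY=0,\qquad\partial_ub=-b\,T(Z),\qquad\partial_u\tilde b=-(Z-T(Z))\,\tilde b,\qquad Z=\tilde bYb,
\]
with $b_0=\tilde b_0=1$. Its right side is bounded on bounded sets, uniformly in the pair.

Let $Y=e^A-1$ with $A\in D_R$. Then $\tilde b=b^*$ by uniqueness. The operator $X=b^*M_ub$ satisfies $\partial_uX=Z-T(Z)^*X-XT(Z)$ and $X_0=1$. The constant $1$ solves this linear equation, so $b^*M_ub=1$. As $M_u\ge e^{-R}$, we get $\|b_u\|\le e^{R/2}$. Hence the solution exists on $[0,1]$.

By Lemma \ref{odelem}, $b_u$ and $\tilde b_u$ are bounded holomorphic functions of $A$ on a neighbourhood of $D_R$ of uniform radius. By the equations, so are $Z_u\in\E$, $H(Z_u)\in\B$, their $u$-derivatives, and the quotients $(b_u-1)/u$ and $(\tilde b_u-1)/u$. Use $\tilde b$ in place of $b^*$ in \eqref{rho}--\eqref{Sigma}, and define $\beta(A)$ by the holomorphic functional calculus. In view of \eqref{rhobound}, $A\mapsto\Omega(e^A)$ is then holomorphic and uniformly bounded. It is skew-adjoint on $D_R$. It converges with the pair, by Lemma \ref{odelem} and dominated convergence.

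This map vanishes at $0$, and it is uniformly Lipschitz on the convex neighbourhood of half the radius. There $t^{-1}\Omega(e^{tA})$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The diffeomorphism.} Consider \eqref{laxeq} in $\E\times\B$, for an admissible pair and $A\in D_R$. Since $\Omega_t$ is skew-adjoint on $\Herm(\E)$, the operator $U_t$ is unitary and $A_t=U_tAU_t^{-1}$ stays in $D_R$. Hence the solution exists on $[0,1]$. The same holds backwards from $t=1$.

By Proposition \ref{tame} and Lemma \ref{odelem}, $A\mapsto A_1$ is therefore a bijection of $D_R$. This map, its inverse, and $A\mapsto U_1$ extend to bounded holomorphic maps on a neighbourhood of $D_R$, whose radius and bounds depend only on $R$ and $c$. The Cauchy estimates give the bounds on the derivatives. Also, $\exp:\Herm(\E)\to\Herm^+(\E)$ is an analytic diffeomorphism, with uniform bounds of the same kind, by the holomorphic functional calculus. So $A\mapsto e^{A_1}$ is an analytic diffeomorphism.

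For the pair $(H,\delta)$ of $\N$, put $C(A)=U_1$ and $\Gamma(A)=e^{A_1}$. For the pair $(H_n,\delta_n)$, denote these maps by $C_{V_n}$ and $\Gamma_{V_n}$.

\emph{Convergence of the products.} By Theorem \ref{lax} and uniqueness, $C_{V_n}$ and $\Gamma_{V_n}$ restrict on $\Herm(V_n)$ to the maps of Theorem \ref{Xu}. By Lemmas \ref{Hn} and \ref{odelem} and Proposition \ref{tame}, $C_{V_n}\to C$ and $\Gamma_{V_n}\to\Gamma$ pointwise and boundedly on a complex neighbourhood of $D_R$. Now write $A_n=Q_nAQ_n$, which tends to $A$ in $\E$. The uniform Lipschitz bounds give
\[
C_{V_n}(A_n)\to C(A)\ \text{ in }\B,\qquad M_n:=\Gamma_{V_n}(A_n)\to M:=\Gamma(A)\ \text{ in }1+\E .
\]

\emph{The GZ systems.} Given $P\in\N$, choose the approximation with $P\in\F_1$. By Theorem \ref{Xu}, $A_n^P$ and $\log M_n^P$ have the same nonzero eigenvalues. They converge in norm to the compact operators $A^P$ and $\log M^P$, so $\mu_P(M)=\tau_P(A)$. The GZ flows of $P$ and $f$ are continuous in the norm of $\E$, and they restrict to the GZ flows of $V_n$. They are intertwined by $\Gamma_{V_n}$ on $\Herm(V_n)$, hence by $\Gamma$ in the limit.

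\emph{The Poisson property.} Let $L=d\Gamma_A$ and $L_n=d(\Gamma_{V_n})_{A_n}$. The operators $L_n^{\pm1}$ are uniformly bounded. By Cauchy's formula and the bound on second derivatives, $L_n\to L$ strongly. Hence also $L_n^{-1}\to L^{-1}$ strongly. To avoid adjoints, we write the identity $L\pi_A^0L^*=\pi_M$ in the equivalent form
\[
\tr\big(\xi\,L\pi^0_A(\eta)\big)=-\tr\big(\eta\,L^{-1}\pi_M(\xi)\big)\qquad\text{for all self-adjoint }\xi,\eta\in\E'.
\]
Theorem \ref{Xu} for $V_n$ gives, in the notation of Lemma \ref{pin},
\[
\tr\big(\xi\,L_n\pi^0_{A_n}(\eta_n)\big)=-\tr\big(\eta\,L_n^{-1}\pi^{V_n}_{M_n}(\xi_n)\big).
\]
By that lemma we may pass to the limit.
\end{proof}

\section{Necessity of the Macaev condition}

The obstruction lies in the quadratic term \eqref{q}. Below, $\re$ denotes the entrywise real part of a matrix.

\begin{lem}\label{test}
If \eqref{M} fails, there is a sequence of triples $(A,v,w)$, each consisting of a real symmetric matrix and two real orthonormal vectors, along which
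\[
\|A\|_\E\to0,\qquad\|A\|_\omega\le2,\qquad\liminf\big|\re w^T\big(q(A+vv^T)-q(vv^T)\big)v\big|\ge\frac1{4\pi}.
\]
\end{lem}

\begin{proof}
Take a finitely supported decreasing sequence $s$ with $\sum s_j/j=1$ and $\Phi(s)$ as small as we wish. Let $e=m^{-1/2}(1,\dots,1)^T\in\mathbb C^m$. For $z^m=-1$, the vector $(z^l)_l$ is an eigenvector of $H(ee^*)$ with eigenvalue $\frac1m\frac{1+z}{1-z}$. So $H(ee^*)$ has orthonormal eigenvectors $f_j$ with eigenvalues $\frac im\cot\frac{(2j-1)\pi}{2m}$. Put $X=\sum s_jf_jf_j^*$. Since $H$ is skew for the trace form,
\[
\|HX\|\ge|\tr(X\,H(ee^*))|\ \longrightarrow\ \frac2\pi\sum_j\frac{s_j}{2j-1}>\frac1\pi\qquad(m\to\infty).
\]
Fix $m$ with $\|HX\|\ge1/\pi$.

Replace each entry $x+iy$ of $X$ by the block $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$. This gives a real symmetric matrix $A$, in which each $s_j$ is an eigenvalue twice. So $\|A\|_\E\le2\Phi(s)$ and $\|A\|_\omega\le2$. The diagonal of $X$ is real, so $HA$ is obtained from $HX$ by the same replacement. It is real and skew, of norm at least $1/\pi$. Hence there are real orthonormal $v,w$ with $w^TH(A)v\ge1/\pi$. Since $\|HA\|\le2c_0$ and $\|H(vv^T)\|\le1$, formula \eqref{q} gives
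\[
\re\big(q(A+vv^T)-q(vv^T)\big)=\tfrac14[vv^T,HA]+O(\|A\|),
\]
with an absolute constant. Finally, $w^T[vv^T,HA]v=-w^TH(A)v$.
\end{proof}

\begin{pro}\label{jet}
Assume (c) or (d) of Theorem \ref{sharp}. Then there is $K$ such that, for every $n$, there is a quadratic map $p_n:\Herm(n)\to\Herm(n)$ with the following properties. Its polarization satisfies $\|p_n(A,B)\|\le K\|A\|_\E\|B\|_\E$, and $\re(p_n(A)-q(A))$ is a scalar matrix whenever $A$ is real.
\end{pro}

\begin{proof}
Let $\Theta$ be the germ and $L=d\Theta_0$. Evaluating the hypothesis at $tA$ and letting $t\to0$ shows that $L$ preserves $\pi^0$ in case (c), and preserves all $\tau_P$ in case (d). After replacing $\Theta$ by $\Theta\circ L^{-1}$ we have
\[
\Theta(tA)=1+tA+t^2p(A)+o(t^2),\qquad d\Theta_{tA}=1+t\,dp_A+o(t),
\]
where $p$ is a bounded quadratic map.

Choose $0=P_0<P_1<\dots<P_n$ in $\N$ and unit vectors $e_k\in(P_k-P_{k-1})\HH$. Let $Q$ be the projection onto their span, which we identify with $\mathbb C^n$. Put $p_n(A)=Qp(A)Q$ for $A\in\Herm(n)$. It satisfies the required bound. Let $W=p_n-q$.

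\emph{Case (d).} Let $A$ be real and generic, with invertible corners. Let $v$ be a real unit eigenvector of $A^{(k)}$, with eigenvalue $\lambda$. This is a simple isolated eigenvalue of $A^{P_k}$. The nearby eigenvalue of $t^{-1}(\Theta(tA)^{P_k}-1)$ is $\lambda+t\,v^Tp_n(A)v+o(t)$. By hypothesis it equals $(e^{t\lambda}-1)/t$. So $v^Tp_n(A)v=\lambda^2/2$. The same holds for $q$, by Theorem \ref{Xu}. Thus $v^T\re W(A)\,v=0$ for all real eigenvectors of all corners of $A$. Lemma \ref{rigid} and induction on $k$ give $\re W(A)=0$. By density this holds for all real $A$.

\emph{Case (c).} For an $n\times n$ matrix $X$, the compression $QH(X)Q$ agrees with the matrix operation $H$. This is clear for $X=e_je_l^*$ with $j\ne l$. For $X=e_je_j^*$ it holds because $H$ commutes with left and right multiplication by elements of $\N$, and $\tr(X\,HX)=0$.

The coefficient of $t^2$ in the Poisson identity at $tA$ is
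\[
\tr\big(\eta\,dp_A\pi^0_A(\xi)\big)-\tr\big(\xi\,dp_A\pi^0_A(\eta)\big)-\tr\big(\eta\,\pi^0_{p(A)}(\xi)\big)=\tr\big(\eta\,\pi^{(2)}_A(\xi)\big),
\]
where $\pi^{(2)}_A$ is the quadratic part of $\pi_{1+A}$. For $A,\xi,\eta\in\Herm(n)$, this involves only $p_n$ and the matrix operation $H$. By Theorem \ref{Xu}, $q$ satisfies the same equation. So $W$ is a Poisson vector field on ${\rm u}(n)^*$. Equivalently, $\xi\mapsto\tr(\xi W)$ is a $1$-cocycle with values in quadratic forms. By Whitehead's lemma for ${\rm su}(n)$, there is a real quadratic form $h$ such that $W(A)-i[dh_A,A]$ is a scalar matrix.

Now average $p_n$ and $h$ over the diagonal torus. This preserves the bound, and $q$ is already equivariant. An invariant quadratic form is a real combination of the functions $|A_{jl}|^2$ and $A_{jj}A_{ll}$. For real $A$, the matrix $dh_A$ is then real, and $\re(i[dh_A,A])=0$.
\end{proof}

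\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{main}, (a) implies (b) and (e). Clearly (b) implies (c) and (d). Suppose that (a) fails, and take the sequence of Lemma \ref{test}.

If (c) or (d) held, we could replace $q$ by $p_n$ in that lemma, because $w^Tv=0$. But $\|p_n(A+vv^T)-p_n(vv^T)\|\le K\|A\|_\E(2+\|A\|_\E)\to0$, a contradiction.

To disprove (e), apply Theorem \ref{main} to the ideal $\Sch_\omega$, in which the sequence is bounded. It gives
\[
\Gamma(tA+tvv^T)-\Gamma(tvv^T)=tA+t^2\big(q(A+vv^T)-q(vv^T)\big)+O(t^3),
\]
uniformly along the sequence. Fix a sufficiently small $t\in(0,r/2)$. The operator norm of the left side is eventually at least $t^2/8\pi$. The two arguments eventually lie in the ball $\|\cdot\|_\E\le r$, and their distance $t\|A\|_\E$ tends to $0$.
\end{proof}

\section{Bounded matrices}

We now prove Theorem \ref{holder}. Put $|X|_p=(\frac1n\tr|X|^p)^{1/p}$. The symbol $\lesssim$ hides constants that depend only on $R$.

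\subsection{The H\"older estimate}
The function $\ell(\epsilon)=\epsilon\log(e+1/\epsilon)$ is increasing and concave. Suppose that $|X|_p\lesssim p$ for all $p\ge2$, and that $\|W\|\lesssim1$. H\"older's inequality gives $|XW|_2+|WX|_2\lesssim p\,|W|_2^{1-2/p}$. Choosing $p=2\log(e+1/|W|_2)$, we get
\begin{equation}\label{yud}
|XW|_2+|WX|_2\lesssim\ell(|W|_2).
\end{equation}

Let $\|A\|,\|\hat A\|\le R$, $\epsilon=|A-\hat A|_2$ and $0<t\le1$. Consider the objects of Section \ref{sec:lax} for $M=e^{tA}$, and let $\Delta$ denote their change when $A$ is replaced by $\hat A$. We have $\|Y\|\lesssim t$, $|\Delta Y|_2\lesssim t\epsilon$ and $\|b_u\|\lesssim1$. Integrating \eqref{chol} along segments, and using \eqref{mac}, we obtain
\begin{gather*}
|\Delta b_u|_2\lesssim u\epsilon,\qquad|b_u-1|_p\lesssim pu,\\
\|Z_u\|\lesssim t,\qquad|\Delta Z_u|_2\lesssim t\epsilon,\qquad|HZ_u|_p\lesssim pt .
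\end{gather*}
The diagonal entries of $\partial_uZ_u=-T(Z_u)^*Z_u-Z_uT(Z_u)$ have modulus at most $2\|Z_u\|^2$. Hence $\|\rho_u\|\lesssim t$, by \eqref{rhobound}. The Hilbert transform is bounded on $L^2(dy)$ with values in a Hilbert space, and $|du|\le|dy|$. So $\int_0^1|\Delta\rho_u|_2\,du\lesssim t\epsilon$.

Write the last integrand of \eqref{Sigma} as
\[
-\frac{b_u-1}u\,\rho_ub_u^*-\rho_u\,\frac{b_u^*-1}u .
\]
By \eqref{yud}, its change is $\lesssim t\,\ell(\epsilon+|\Delta\rho_u|_2/t)$ in $|\cdot|_2$. By Jensen's inequality, the integral of this is $\lesssim t\,\ell(\epsilon)$. The same bound for $\Lambda$ follows from \eqref{yud}. The other two terms of $\Sigma$ change by $\lesssim t\epsilon$, since Lipschitz functions act on Hermitian matrices as Lipschitz maps for $|\cdot|_2$. Thus $|\Omega_t(A)|_p\lesssim p$ and $|\Delta\Omega_t|_2\lesssim\ell(\epsilon)$. One more use of \eqref{yud} gives
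\begin{equation}\label{loglip}
\big|[\Omega_t(A),A]-[\Omega_t(\hat A),\hat A]\big|_2\lesssim\ell(|A-\hat A|_2).
\end{equation}

For two solutions of \eqref{laxeq}, the quantity $x=|A_t-\hat A_t|_2/2eR\le1/e$ therefore satisfies $|\dot x|\le K_0\,x\log(1/x)$, with $K_0=K_0(R)$. Hence $x(1)\le x(0)^\sigma$ and $x(0)\le x(1)^\sigma$, where $\sigma=e^{-K_0}$. Since $\exp$ is uniformly bi-Lipschitz for $|\cdot|_2$ on the set $\|A\|\le R$, this proves the two inequalities of Theorem \ref{holder}.

\subsection{Block Toeplitz matrices}
To exclude $\sigma=1$, we compute $\Gamma$ on a family of large matrices. For a smooth function $f$ on the circle, let $\TT_mf$ be the $m\times m$ matrix whose $(j,l)$ entry is the Fourier coefficient of $f$ of index $l-j$. A \emph{symbol} is a smooth function $f=(f_{jl})$ from the circle to $2\times2$ matrices. For a symbol put $\TT_mf=(\TT_mf_{jl})$, a matrix of size $2m$ with four blocks. We have $H\TT_m=\TT_mH$ and $\delta\TT_m=\TT_m\delta$, where
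\[
Hf=\begin{pmatrix}i\tilde f_{11}&f_{12}\\-f_{21}&i\tilde f_{22}\end{pmatrix},\qquad
\delta f=\begin{pmatrix}\langle f_{11}\rangle&0\\0&\langle f_{22}\rangle\end{pmatrix}.
\]
Here $\tilde f$ is the conjugate function and $\langle f\rangle$ is the mean. A superscript $\circ$ will denote the operations on $2\times2$ matrices, applied pointwise.

For a positive definite symbol $M$, put $b_u=b_u^\circ d_u$. The diagonal unitary symbol $d_u$ is chosen so that the diagonal entries of $b_u$ are outer functions with positive mean. With $Z_u=b_u^*Yb_u$, formulas \eqref{rho}--\eqref{Sigma} define $\Omega$ on symbols.

\begin{lem}\label{toeplitz}
Let $A_t$, $0\le t\le1$, be a smooth curve of Hermitian symbols with $\dot A_t=[\Omega_t(A_t),A_t]$. Then $|\Gamma(\TT_mA_0)-\TT_m(e^{A_1})|_2\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
We use the standard facts $\|\TT_mf\|\le\sup\|f\|$ and $|\TT_mf\,\TT_mg-\TT_m(fg)|_2\to0$. Write $X_m\approx f$ if $|X_m-\TT_mf|_2\to0$. This relation is preserved by $H$ and $\delta$, and by products in which one factor is bounded in operator norm. For bounded Hermitian sequences it is preserved by smooth functional calculus, by polynomial approximation.

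Let $A$ be a Hermitian symbol, and let $b_{u,m}$ be the factor $b_u$ of the matrix $\exp(t\TT_mA)$. The matrix $\TT_mb_u$ is upper triangular with positive diagonal. Its inverse is bounded uniformly in $m$, because $\TT_m$ is multiplicative on scalar functions holomorphic in the disc. Both $b_{u,m}b_{u,m}^*$ and $(\TT_mb_u)(\TT_mb_u)^*$ are $\approx M_u^{-1}$. The Lipschitz bound given by \eqref{chol} shows that $b_{u,m}\approx b_u$. The corresponding statements for $Z_u$, $HZ_u$ and $\delta Z_u$ follow, and so does the one for $\rho_u$, in $L^2(du)$. With the bounds of the previous subsection, dominated convergence gives $\Omega_t(\TT_mA)\approx\Omega_t(A)$ for $t>0$.

Thus $\TT_mA_t$ solves the matrix Lax equation up to an error whose norm $|\cdot|_2$ tends to $0$ in $L^1(dt)$. By \eqref{loglip} and Osgood's lemma, its distance from the exact solution tends to $0$.
\end{proof}

The equation for symbols can be solved. Let $\zeta={\rm diag}(\zeta_1,\zeta_2)=\delta^\circ Z_u^\circ$. Then
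\[
\delta Z_u=\langle\zeta\rangle,\qquad b_uH(Z_u)b_u^*=b_u^\circ\big(H^\circ Z_u^\circ+i\tilde\zeta\big)b_u^{\circ*}.
\]
For diagonal $D$, \eqref{bZ} gives $b_u^\circ Db_u^{\circ*}=D_2M_u^{-1}+(D_1-D_2)E_1/(M_u)_{11}$. Therefore, modulo symbols commuting with $M$, we have $\Omega(M)=\Omega^\circ(M)+i\varpi(M)E_1$, with the real function
\[
\varpi(M)=\frac12\int_0^1\frac{(1-u)(\tilde\zeta_2-\tilde\zeta_1)}{1+u(M_{11}-1)}\,du+\cdots .
\]
The omitted terms come from $\Sigma$. They are linear in $\langle\zeta\rangle-\zeta$, with coefficients that are smooth in $M_{11}$.

Conjugating $M$ by a diagonal unitary symbol does not change $\zeta$ or $M_{11}$, and $\Omega^\circ$ is equivariant. By Theorem \ref{lax} for $n=2$, the solution with $A_0=A$ is therefore
\[
e^{tA_t}=\Ad_{\exp(i\varphi_tE_1)}\Gamma^\circ(tA),\qquad\varphi_t=\int_0^t\varpi(\Gamma^\circ(sA))\frac{ds}s .
\]
Since $\Gamma^\circ(tA)_{11}=e^{tA_{11}}$, the value of $\varphi_1$ at a point $\theta$ of the circle is
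\begin{equation}\label{angle}
\varphi_1(\theta)=\Big[\widetilde{f_0(x,A)}(\theta)+\langle f_1(x,A)\rangle-f_1(x,A(\theta))\Big]_{x=A_{11}(\theta)} .
\end{equation}
Here $f_0$ and $f_1$ are fixed smooth real functions on $\R\times\Herm(2)$. With $\zeta$ evaluated at $\Gamma^\circ(tA)$,
\[
f_0(x,A)=\frac12\int_0^1\!\!\int_0^1\frac{(1-u)(\zeta_2-\zeta_1)}{1+u(e^{tx}-1)}\,\frac{du\,dt}t .
\]
As $\zeta_j=tA_{jj}+O(t^2\|A\|^2)$, we find
\begin{equation}\label{24}
\partial_xf_0(0,A)=\tfrac1{24}(A_{11}-A_{22})+O(\|A\|^2).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{holder}]
Fix a small $r\in(0,R/3)$. For smooth real functions $a,\chi$ on the circle, with $0\le a\le r$, consider the symbols
\[
A^\epsilon=\begin{pmatrix}\epsilon\chi&r\\r&a\end{pmatrix}.
\]
Let $M^\epsilon$ be the symbol $e^{A_1}$ obtained from the initial value $A^\epsilon$. Suppose that the upper bound of Theorem \ref{holder} holds with $\sigma=1$. The norms $|\TT_mf|_2$ tend to the normalized $L^2$ norm of $f$. So Lemma \ref{toeplitz} gives
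\begin{equation}\label{lip}
\big\|\partial_\epsilon M^\epsilon|_{\epsilon=0}\big\|_{L^2}\le K'\|\chi\|_{L^2},
\end{equation}
with $K'$ independent of $a$ and $\chi$.

Write $g(a)=\partial_xf_0(0,A^0)$. By \eqref{24}, $g(r)\ne g(0)$ if $r$ is small. By \eqref{angle} and the $L^2$ boundedness of conjugation,
\[
\partial_\epsilon\varphi_1|_{\epsilon=0}=\chi\,\widetilde{g(a)}+O(\|\chi\|_{L^2})\qquad\text{in }L^2,\text{ uniformly in }a .
\]
We have $M^\epsilon_{12}=e^{i\varphi_1}\Gamma^\circ(A^\epsilon)_{12}$. The values of $A^0$ lie in a fixed compact set of generic matrices, so $|\Gamma^\circ(A^0)_{12}|$ is bounded below. Since $\chi$ is arbitrary, \eqref{lip} bounds $\sup|\widetilde{g(a)}|$ independently of $a$.

Now let $a$ tend in $L^2$ to $r$ times the indicator function of a half circle. Then $\widetilde{g(a)}$ tends in $L^2$ to a nonzero multiple of the conjugate function of this indicator, which has logarithmic singularities. This is a contradiction.
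\end{proof}

\end{document}
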